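\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\eps{\varepsilon}

\title[The $1$-factorization conjecture in near-linear time]{The $1$-factorization conjecture: an explicit bound and a near-linear time algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $1$-factorization conjecture asserts that a $D$-regular graph of even order $n$ decomposes into perfect matchings whenever $D\ge 2\lceil n/4\rceil-1$. Csaba, K\"uhn, Lo, Osthus and Treglown proved it for all $n$ above an unspecified bound, which comes from the regularity lemma. We prove two quantitative results:
\begin{itemize}
\item[(i)] the conjecture holds for all $n\ge 10^{125}$;
\item[(ii)] a regular graph of degree at least $(1/2-10^{-30})n$ can be optimally edge-coloured in expected time $O(n^2\log n)$.
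\end{itemize}
The running time in (ii) is within a logarithmic factor of the size of the output. The proof is short and does not use the regularity lemma. We do not settle the conjecture for smaller $n$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and results}

A \emph{$1$-factorization} of a graph is a partition of its edge set into perfect matchings. The $1$-factorization conjecture, which appears in a paper of Chetwynd and Hilton~\cite{CH1}, says that every $D$-regular graph of even order $n$ with $D\ge 2\lceil n/4\rceil-1$ has one. Chetwynd and Hilton~\cite{CH2}, and Niessen and Volkmann~\cite{NV}, showed that $D\ge(\sqrt7-1)n/2$ suffices for every even $n$. Perkovi\'c and Reed~\cite{PR} showed that $D\ge(1/2+o(1))n$ suffices.

The exact conjecture was proved for large $n$ by Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT}, in a series of four papers ending with~\cite{KLO}. Their proof builds on the Hamilton decompositions of robust expanders in~\cite{KO}, and so on the regularity lemma. To our knowledge, no explicit bound on $n$ has been given. Our first result supplies one.

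\begin{thm}\label{thm:explicit}
Let $n\ge10^{125}$ be even and let $D\ge2\lceil n/4\rceil-1$. Then every $D$-regular graph of order $n$ has a $1$-factorization.
\end{thm}

It is natural to ask how quickly the $1$-factorization can be found. Optimal edge-colouring is NP-hard even for regular graphs~\cite{Holyer}, while the methods of~\cite{KO,PR} give polynomial algorithms for the dense graphs to which they apply. Near-linear algorithms are known for the theorems of K\"onig~\cite{COS} and Vizing~\cite{ABBCSZ}. We obtain one for Theorem~\ref{thm:explicit}, and it continues to work slightly below the degree threshold.

An \emph{odd cut} is the set of edges leaving a vertex set of odd size. Every perfect matching meets every odd cut. So in a $D$-regular graph, an odd cut with fewer than $D$ edges rules out a $1$-factorization.

\begin{thm}\label{thm:main}
There is a randomized algorithm with the following property. Given a $D$-regular graph of even order $n\ge10^{125}$ with $D\ge(1/2-10^{-30})n$, it returns either a $1$-factorization or an odd cut with fewer than $D$ edges. Its expected running time is $O(n^2\log n)$.
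\end{thm}

\begin{cor}\label{cor}
For regular graphs of order $n$ and degree at least $(1/2-10^{-30})n$, an edge-colouring with the minimum number of colours can be found in expected time $O(n^2\log n)$.
\end{cor}

\subsection{Overall structure of the argument}

As in~\cite{CKLOT}, there are three cases. A count of signed $4$-cycles shows that one of the following holds:
\begin{itemize}
\item[(i)] the edges across a random bisection of $G$ form an expanding graph;
\item[(ii)] $G$ is close to two disjoint cliques;
\item[(iii)] $G$ is close to a complete bipartite graph.
\end{itemize}
In each case we take a bisection $A,B$ and remove perfect matchings until no edge inside $A$ or $B$ is left. K\"onig's theorem then finishes the proof. This plan, and the use of short augmenting paths to carry it out, is due to Perkovi\'c and Reed~\cite{PR}.

In cases (ii) and (iii), the edges which do not fit the structure must first be shared out among the future perfect matchings. We do this with a matching version of the exceptional systems of K\"uhn, Lo and Osthus~\cite{KLO}.

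\subsection{Contribution of the current paper}

What is new here is the explicit bound and the running time. The existence of the $1$-factorization for sufficiently large $n$ is due to~\cite{CKLOT}, and recent work on the overfull conjecture~\cite{CFS,CMS} treats much wider classes of large graphs. Our results fall well short of the full conjecture. In particular, the remaining range of $n$ is far beyond any computer search, and the constant in the running time is very large.

The main technical point is that a single lemma (Lemma~\ref{lem:complete}) completes the factorization in all three cases. In (ii) and (iii) we bisect both vertex classes, even when $G$ is already nearly bipartite. We then arrange that, in the last $n/40$ perfect matchings, the edges forced by parity or by unequal class sizes all cross the bisection. These edges can be left to K\"onig's theorem, so the robust decomposition lemma of~\cite{KO} is not needed.

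\section{Notation and tools}

\subsection{Notation}

Graphs are simple. Throughout, $G$ is a $D$-regular graph on a vertex set $V$ of even size $n\ge10^{125}$, and $D\ge(1/2-10^{-30})n$. An \emph{$XY$-edge} has one end in $X$ and the other in $Y$. We write $e(X,Y)$ for the number of these edges and $e(X)$ for the number of edges inside $X$. The expression $a=b\pm c$ means $|a-b|\le c$. We do not round quantities linear in $n$ when the inequalities leave room for this.

A decomposition into matchings is \emph{equitable} if their sizes differ by at most one. A matching is \emph{odd} or \emph{even} according to its number of edges, and a \emph{singleton} is a matching with one edge.

An event holds \emph{with high probability} if its probability is at least $1-1/n$. Graphs are stored as adjacency matrices and matchings as arrays. An object is found \emph{by sampling} if a proportion $\Omega(1)$ of the candidates are suitable and each can be generated and tested in constant time. This takes expected time $O(1)$.

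\subsection{Tools}

Our first tool combines the theorems of Vizing and K\"onig with the equalizing argument of McDiarmid and de Werra (see~\cite{West}).

\begin{prop}\label{prop:equit}
Let $H$ have at most $n$ vertices and let $1\le k\le 2n$. Suppose that $k>\Delta(H)$, or that $H$ is bipartite and $k\ge\Delta(H)$. Then an equitable decomposition of $H$ into $k$ matchings can be found in expected time $O(n^2\log n)$.
\end{prop}

\begin{proof}
Some decomposition into $k$ matchings can be found in this time, by~\cite{ABBCSZ} in the first case and by~\cite{COS} in the second. Give each matching a target size $\lfloor e(H)/k\rfloor$ or $\lceil e(H)/k\rceil$, so that the targets sum to $e(H)$.

Suppose that $M$ exceeds its target by $x\ge1$ and $M'$ falls short of its target by $y\ge1$. Then $M\cup M'$ has at least $x+y-1$ path components with one more edge in $M$ than in $M'$. Switching on $\min\{x,y\}$ of them takes time $O(n)$ and brings one of the two matchings to its target. At most $k$ such steps are needed.
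\end{proof}

We use Azuma's inequality in the following form (see~\cite{McD}).

\begin{prop}\label{prop:azuma}
Let $f$ be a function of $m$ independent random variables, or of a uniformly random permutation of $m$ objects. Suppose that changing one variable, or transposing two objects, changes $f$ by at most $b$. Then
$\mathbb P(|f-\mathbb Ef|\ge x)\le2e^{-x^2/(2mb^2)}$ for all $x>0$.
\end{prop}

\begin{prop}\label{prop:rainbow}
Let $N_1,N_2,N_3$ be edge-disjoint matchings in a bipartite graph, each with at least four edges. Then there are pairwise disjoint edges $e_i\in N_i$, $i=1,2,3$.
\end{prop}

\begin{proof}
We may assume that each $N_i$ has exactly four edges. It suffices to find disjoint $e_1\in N_1$ and $e_2\in N_2$ which together meet at most three edges of $N_3$. If an edge of $N_1$ or $N_2$ has an end outside $V(N_3)$, take it together with any edge of the other matching that is disjoint from it. Otherwise all three matchings have the same vertex set. Pick $xy\in N_3$, and take $e_1$ containing $x$ and $e_2$ containing $y$. These are disjoint because there are no triangles.
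\end{proof}

\section{Frames, exceptional systems and the completion lemma}

Let $I$ be $\{1\}$ or $\{1,2\}$, and let $i\mapsto i^*$ be a permutation of $I$. A \emph{frame} is a partition of $V$ into \emph{blocks} $A_i,B_i$, $i\in I$. Put $A:=\bigcup A_i$ and $B:=\bigcup B_i$. For each block $P$ define blocks $P'$ and $\bar P$ by
\[
A_i':=B_{i^*},\qquad B_i':=A_{i^*},\qquad \bar A_i:=A_{i^*},\qquad \bar B_i:=B_{i^*}.
\]
These two operations commute. An edge is \emph{crossing} if it is a $PP'$-edge for some $P$, \emph{internal} if it is a $P\bar P$-edge for some $P$, and \emph{exceptional} otherwise. A set $U\subseteq V$ is \emph{balanced} if $|U\cap P|=|U\cap P'|$ for every block $P$.

An \emph{$(r,s)$-exceptional system} consists of a set $V_0\subseteq V$ and edge-disjoint matchings $J_1,\dots,J_D$ in $G$ with the following properties:
\begin{itemize}
\item[(E1)] Every exceptional edge lies in some $J_c$, and every $J_c$ covers $V_0$.
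\item[(E2)] Every $J_c$ covers at most $s$ vertices, and every vertex outside $V_0$ is covered by at most $s$ of the $J_c$.
\item[(E3)] Every set $V\setminus V(J_c)$ is balanced.
\item[(E4)] If $c>D-r$, then $J_c$ contains only $AB$-edges.
\end{itemize}
Its \emph{remainder} is the graph $H$ obtained from $G$ by deleting $V_0$ and the edges of all the $J_c$. Every edge of $H$ is internal or crossing, and for $v\in V(H)$ we have
\begin{equation}\label{eq:deg}
d_H(v)=|\{c: v\notin V(J_c)\}|\ge D-s.
\end{equation}

\begin{lemma}\label{lem:complete}
Let $10^{-28}\le\tau\le1/5000$, $t:=\tau n$ and $s:=\tau^2n/1000$. Suppose that we are given a frame, an $(r,s)$-exceptional system with remainder $H$, and a spanning subgraph $R$ of $H$ consisting of crossing edges. Suppose that either $r=n/40$, or $r=\lceil D/2\rceil$ and $R$ contains all crossing edges of $H$. Suppose also that the following conditions hold:
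\begin{itemize}
\item[\rm(i)] Every vertex of $H$ lies in $D/2\pm s$ internal edges of $H$ and in $r\pm s$ edges of~$R$.
\item[\rm(ii)] If $P$ is a block and $X\subseteq P\setminus V_0$, $Y\subseteq P'\setminus V_0$ have size at least $r-7t$, then $e_R(X,Y)\ge7t|X|$.
\end{itemize}
Then a $1$-factorization of $G$ can be found in expected time $O(n^2\log n)$.
\end{lemma}

\begin{proof}
Note that $sn/t=t/1000$ and $s\le10^{-6}t$. Put $k:=D-r$ and $U_c:=V\setminus V(J_c)$. We will construct edge-disjoint matchings $M_1,\dots,M_{k+5t}$ in $H$ such that $V(M_c)=U_c$ for each $c$ and every internal edge of $H$ is used. We say that the edges of $M_c$ have \emph{colour} $c$. At any time, the \emph{load} of a vertex is the number of uncoloured edges of $H-R$ containing it.

\medskip\noindent\textbf{Step 1: Almost perfect matchings.}
Let $H_1$ consist of the internal edges of $H$, and let $H_2$ consist of its crossing edges outside $R$. Put $k_1:=\lfloor D/2\rfloor$ and $k_2:=k-k_1$. Allot $k_1$ of the first $k$ colours to $H_1$ and the others to $H_2$. If $r=\lceil D/2\rceil$, then $H_2$ is empty and $k_2=0$, and we ignore $H_2$. Each graph $H_i$ that we consider has degrees $k_i\pm4s$, where $k_i\ge n/6$.

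Decompose $H_i$ equitably into $k_i+4s+1$ matchings. A vertex is missed by at most $8s+1$ of them, so each of them misses at most $50s$ vertices of $H$. Order these matchings at random, give the first $k_i$ of them the allotted colours, and leave the rest uncoloured. Then, for each $c$, uncolour all edges of colour $c$ that meet $V(J_c)$. The resulting matching $M_c$ covers all but at most $51s$ vertices of $U_c$.

Fix a vertex $v$. At most $4s+1$ edges of $H_i$ at $v$ receive no colour, and at most $s$ lose their colour $c$ because $v\in V(J_c)$. Let $f$ count the edges $vu$ which receive a colour $c$ with $u\in V(J_c)$. By (E2) we have $\mathbb Ef\le s$, and a transposition changes $f$ by at most two. Since $s^2/n\ge10^{-118}n$, Proposition~\ref{prop:azuma} shows that with high probability $f\le2s$ for all $v$. So, repeating the random choice if necessary, we may assume that every load is at most $16s$.

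\medskip\noindent\textbf{Step 2: Completing these matchings.}
We treat the colours $c=1,\dots,k$ in turn. Call an edge of $M_c$ \emph{original} if it has had colour $c$ since Step~1, and call a vertex \emph{heavy} if its load is at least $t$. We will uncolour at most $128s$ edges of each colour, all of them original and without heavy ends. So no load ever exceeds $t$, and at most $136sn$ edges of $H-R$ are ever uncoloured. In particular, there are never more than $272sn/t=0.272t$ heavy vertices. Since $d_{H-R}(v)\ge k-2s$ and only $k$ colours are in use, we also know that
\begin{equation}\label{eq:used}
\text{every vertex lies in at most $t+2s$ coloured edges of $R$.}
\end{equation}

Consider colour $c$. Call a vertex \emph{usable} if it lies in an original edge of $M_c$ with no heavy end. Throughout our treatment of $c$, the number of unusable vertices of $H$ is at most
\[
s+51s+256s+0.544t\le t.
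\]

We first make $U_c\setminus V(M_c)$ balanced. If $M_c\subseteq H_2$, it is already balanced by (E3). Suppose that $M_c\subseteq H_1$. Whenever $M_c$ has more $P\bar P$-edges than $P'\bar P'$-edges, uncolour the edge of $M_c$ at a usable vertex of $P$. When this process stops, $U_c\setminus V(M_c)$ is balanced by (E3). For each pair $P,P'$ we have only raised the smaller number of uncovered vertices to the larger one. So we have uncoloured at most $26s$ edges, and at most $102s$ vertices of $U_c$ are uncovered.

Now take uncovered vertices $u\in P$ and $v\in P'$ of $U_c$. By (i) and \eqref{eq:used}, uncoloured edges of $R$ join each of them to at least $r-3t$ usable vertices. Let $X$ be the set of $M_c$-partners of these neighbours of $u$, and define $Y$ in the same way for $v$. If $c$ was allotted to $H_1$, then $X\subseteq\bar P'$ and $Y\subseteq\bar P$. Otherwise $X\subseteq P$ and $Y\subseteq P'$. In either case, (ii) and \eqref{eq:used} give at least $5t|X|$ uncoloured edges $xy$ of $R$ with $x\in X$ and $y\in Y$. Find one by sampling.

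Let $x'$ and $y'$ be the $M_c$-partners of $x$ and $y$. Original edges do not lie in $R$, so $xx'\ne yy'$. Hence $ux'xyy'v$ is an augmenting path. Switching along it covers $u$ and $v$, uncolours two original edges, and keeps the uncovered set balanced. After at most $51s$ such switches we have $V(M_c)=U_c$. We have uncoloured at most $128s$ edges, as promised, and the expected time spent on colour $c$ is $O(n)$.

\medskip\noindent\textbf{Step 3: Covering the remaining internal edges.}
By \eqref{eq:deg} and (E3), the degree sums of $H$ over $P$ and $P'$ are equal. The same holds for each of $M_1,\dots,M_k$, and for any set of crossing edges. So there are equally many uncoloured $P\bar P$-edges and uncoloured $P'\bar P'$-edges in $H$. Pair off the uncoloured internal edges accordingly. Each pair covers a balanced set of four vertices.

Give these pairs, one at a time, colours from $\{k+1,\dots,k+5t\}$. We avoid a colour $c$ if one of the four vertices is already covered by $M_c$ or $J_c$, or if $M_c$ already has at least $t/4$ edges. This excludes at most
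\[
4(t+s)+\frac{136sn}{t/4}\le4.6t
\]
colours, so a colour can be found by sampling. At the end, each new $M_c$ covers a balanced set of at most $t/2+4$ vertices.

We now complete the new matchings in turn, using edges of $R$. Consider colour $c$, and let $Q$ be the graph of uncoloured edges of $R$ on the balanced set $U_c\setminus V(M_c)$. At most $6t+2s$ edges of $R$ at any vertex have been coloured, so $\delta(Q)\ge r-6.6t$. We grow a matching $M$ in $Q$. Suppose that it misses $u\in P$ and $v\in P'$.

If $u$ or $v$ has at least $t/3$ neighbours in $Q$ outside $V(M)$, we can add an edge to $M$. Otherwise, let $X$ and $Y$ be the sets of $M$-partners of the neighbours of $u$ and of $v$. Both have size at least $r-7t$. By (ii), at least $(t-2s-1)|X|$ edges of $Q-M$ join $X$ to $Y$, and each of them gives an augmenting path of length five. So $M$ can always be enlarged by sampling, and we obtain a perfect matching of $Q$ in expected time $O(n)$. Add it to $M_c$.

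\medskip
For $c\le k+5t$, the graphs $J_c\cup M_c$ are now edge-disjoint perfect matchings of $G$. The rest of $G$ is regular. It consists of crossing edges and of the $J_c$ with $c>k+5t$, so it is bipartite by (E4). Proposition~\ref{prop:equit} decomposes it into perfect matchings.
\end{proof}

\section{The non-extremal case}

For $x,y\in V$, put $m_{xy}:=1$ if $xy\in E(G)$ and $m_{xy}:=-1$ otherwise. Call a quadruple $(x,u,y,v)\in V^4$ \emph{negative} if $m_{xy}m_{xv}m_{uy}m_{uv}=-1$. Let $\eps:=10^{-25}$. We say that $G$ is \emph{extremal} if it has at most $\eps n^4$ negative quadruples and $D<n/2+15\cdot10^{-28}n$.

\begin{lemma}\label{lem:nonext}
Suppose that $G$ is not extremal. Then there is a procedure running in time $O(n^2)$ which, with high probability, produces an input for Lemma~\ref{lem:complete}.
\end{lemma}

\begin{proof}
Take $\tau:=10^{-28}$, $r:=\lceil D/2\rceil$ and $N:=n/2$, and define $t,s$ as in Lemma~\ref{lem:complete}. Split $V$ into pairs. Independently for each pair, put a random one of its vertices into $A$ and the other into $B$. We use the frame with the two blocks $A,B$. We take $V_0$ and all the $J_c$ to be empty, and we let $R$ consist of all $AB$-edges.

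By Proposition~\ref{prop:azuma}, the following two statements both hold with high probability. First, every vertex has $D/2\pm s/2$ neighbours in each of $A$ and $B$, which gives condition (i). Second, if $G$ has more than $\eps n^4$ negative quadruples, then at least $\eps N^4/2$ of them lie in $A\times A\times B\times B$. Indeed, the expected number is at least $(\eps n^4-12n^3)/16$, and one random choice affects at most $8n^3$ quadruples.

By averaging, it suffices to verify (ii) for $X\subseteq A$ and $Y\subseteq B$ of size exactly $a:=r-7t$. Each vertex of $X$ has at least $D/2-s-(N-a)\ge D-N-8t$ neighbours in $Y$. So we are done if $D\ge N+15t$.

Otherwise $G$ has more than $\eps n^4$ negative quadruples. Suppose that $e(X,Y)<7ta$. Since $D\ge N-t/100$, the number of non-adjacent pairs in $X\times(B\setminus Y)$ is at most
\[
a(N-a)-a(D/2-s)+7ta\le15ta.
\]
The same bound holds for $(A\setminus X)\times Y$. Counting the $AB$-edges at $B\setminus Y$ now gives
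\[
e(A\setminus X,B\setminus Y)\le(N-a)(D/2+s-a)+15ta\le8t(N-a)+15ta.
\]
Let $f$ be $1$ on $X$ and $-1$ on $A\setminus X$. Let $g$ be $-1$ on $Y$ and $1$ on $B\setminus Y$. We have shown that $m_{xy}=f(x)g(y)$ for all but at most $52tN$ pairs $(x,y)\in A\times B$. Every negative quadruple in $A\times A\times B\times B$ involves one of the remaining pairs. So there are at most $208tN^3<\eps N^4/2$ such quadruples, a contradiction.
\end{proof}

\section{Constructing exceptional systems}

In this section we prove the analogue of Lemma~\ref{lem:nonext} for extremal graphs.

\begin{lemma}\label{lem:ext}
Suppose that $G$ is extremal. Then there is a procedure running in expected time $O(n^2\log n)$ which, with probability at least $1/200$, produces either an odd cut with fewer than $D$ edges or an input for Lemma~\ref{lem:complete}.
\end{lemma}

Throughout the section we assume that $G$ is extremal, and we put
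\[
\theta:=10^{-12},\qquad r:=n/40,\qquad \tau:=1/5000.
\]
So the parameters of Lemma~\ref{lem:complete} are $t=n/5000$ and $s=40\theta n$.

\subsection{Choosing the frame}

Consider a partition $V_1,V_2$ of $V$ together with a permutation $i\mapsto i^*$ of $\{1,2\}$. We speak of the \emph{two cliques case} if $i^*=i$, and of the \emph{bipartite case} otherwise. An edge is \emph{normal} if it is a $V_iV_{i^*}$-edge for some $i$, and \emph{exceptional} otherwise. This agrees with our earlier use of the word for any frame with $V_i=A_i\cup B_i$. Let $F$ be the number of exceptional edges, and let $d(v)$ be the number of them at $v$.

\begin{prop}\label{prop:partition}
With probability at least $1/2$, we can find in time $O(n^2)$ a partition and a permutation with the following properties:
\begin{itemize}
\item[\rm(P1)] $F\le\theta^2n^2/2$ and $|V_1|,|V_2|=n/2\pm\theta n$.
\item[\rm(P2)] $d(v)\le0.51D$ for all $v$.
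\item[\rm(P3)] If $F<1.3D$, then $d(v)\le D/2$ for all $v$, and $d(u)+d(v)<D$ for all normal edges $uv$.
\end{itemize}
\end{prop}

\begin{proof}
Choose $u,v\in V$ independently at random, and put $a_x:=m_{xv}$ and $b_y:=m_{uy}m_{uv}$. By Markov's inequality, with probability at least $1/2$ we have $m_{xy}=a_xb_y$ for all but $2\eps n^2$ ordered pairs $(x,y)$. Suppose that this holds. Since $m_{xy}=m_{yx}$, we have $a_xb_x=a_yb_y$ for all but $4\eps n^2$ ordered pairs. So there is a sign $\kappa$ such that $b_y=\kappa a_y$ for all but $4\eps n$ vertices $y$. Hence $m_{xy}=\kappa a_xa_y$ for all but $6\eps n^2$ ordered pairs.

Let $V_1:=\{x:a_x=1\}$, which has size $D$, and let $V_2:=V\setminus V_1$. Choose the two cliques case if $\kappa=1$ and the bipartite case otherwise. Then $F\le3\eps n^2\le\theta^2n^2/2$.

Moving a vertex $v$ to the other class changes $F$ by $D-2d(v)$. Moving both ends of a normal edge $uv$ changes $F$ by $2(D-1-d(u)-d(v))$. So if (P2) fails we can reduce $F$ by at least $0.02D$, and if (P3) fails we can reduce it by at least one. After $O(n)$ moves both properties hold. Each move can be found and made in time $O(n)$. (A pair needs to be moved only when $F<1.3D$ and $d(u)=d(v)=D/2$, and there are at most five such vertices.)

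It remains to check the class sizes. If both classes have size at least $n/4$, then each contains a vertex $v$ with $d(v)\le8F/n$. So both have size at least $D-4\theta^2n\ge n/2-\theta n$. As a move changes the sizes by at most two, this bound holds throughout.
\end{proof}

Fix such a partition, with $|V_1|\ge|V_2|$, and let
\[
V_0:=\{v:d(v)\ge\theta n\}.
\]
Then $|V_0|\le2F/(\theta n)\le\theta n$. Decompose the normal edges inside $V_0$ into matchings $N_1,\dots,N_{\theta n}$.

We choose the frame at random. Split each $V_i$ into pairs, and split each pair between $A_i$ and $B_i$ independently at random. If $|V_1|$ and $|V_2|$ are odd, put the spare vertex of $V_1$ into $A_1$ and the spare vertex of $V_2$ into $B_2$. By Proposition~\ref{prop:azuma}, the following holds with high probability:
\begin{itemize}
\item[(B)] At every vertex, the normal edges and the exceptional edges are each divided evenly between $A$ and $B$, up to an error of $\theta n/2$.
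\end{itemize}

In the two cliques case, let $j\in\{0,1\}$ be the parity of $|V_1|$. Then
\begin{equation}\label{eq:j1}
|A_1|-|B_1|=|B_2|-|A_2|=j\quad\text{and}\quad F\equiv jD\pmod2.
\end{equation}
In the bipartite case, let $j:=(|V_1|-|V_2|)/2$. Then
\begin{equation}\label{eq:j2}
|A_1|-|B_2|=|B_1|-|A_2|=j\quad\text{and}\quad e(V_1)-e(V_2)=jD.
\end{equation}
In both cases the second relation follows by summing degrees, and $j\le2\theta^2n$.

The next lemma distributes the exceptional edges. We prove it in the next two subsections. All the operations used there can be carried out in time $O(n^2)$, apart from a bounded number of applications of Proposition~\ref{prop:equit}.

\begin{lemma}\label{lem:core}
Either we find an odd cut with fewer than $D$ edges, or the following holds with probability at least $1/50$. The frame satisfies {\rm(B)}, and we find edge-disjoint matchings $F_1,\dots,F_D$ with these properties:
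\begin{itemize}
\item[\rm(F1)] Their union consists of all exceptional edges and all normal edges inside $V_0$. Each $F_c$ has at most $\theta n/2$ exceptional edges.
\item[\rm(F2)] In the two cliques case, the number of exceptional edges in each $F_c$ has parity $j$. In the bipartite case, each $F_c$ has exactly $j$ more edges inside $V_1$ than inside $V_2$.
\item[\rm(F3)] If $c>D-r$, then $F_c$ has exactly $j$ edges. These are $A_1B_2$-edges in the two cliques case and $A_1B_1$-edges in the bipartite case.
\end{itemize}
\end{lemma}

Every matching constructed below has at most $2F/D+3$ exceptional edges, so the size bound in (F1) will be automatic.

\subsection{The two cliques case}

Here the exceptional edges form a bipartite graph.

\medskip\noindent\textbf{Case 1: $j=0$.}
By \eqref{eq:j1}, $F$ is even. Moving a vertex $v$ to the other class gives an odd cut with $F+D-2d(v)$ edges. So we may assume that $d(v)\le F/2$ for all $v$.

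If $F>0$, decompose the exceptional edges equitably into $\min\{0.51D,F/2\}$ matchings. Each has at least two edges, and the number of odd ones is even. Following~\cite{KLO}, we pair off the odd matchings, take two disjoint edges from each pair (one from each member), and let these form a new matching. This is possible because each odd matching has at least three edges.

We now have at most $0.77D$ even matchings. Add $N_1,\dots,N_{\theta n}$ as further matchings, and then add empty matchings until there are $D$ in total. At least $r$ empty matchings are added, and we list them last.

\medskip
Suppose from now on that $j=1$. The exceptional edges form an odd cut, so we may assume that $F\ge D$. In each of the next two cases we construct, without looking at the frame, matchings which satisfy (F1) and (F2) and include at least $0.249D$ singletons.

This suffices. Indeed, each singleton is an $A_1B_2$-edge with probability at least $1/4$. So with probability at least $0.04$, a proportion of at least $0.21$ of them are $A_1B_2$-edges. Since $0.21\cdot0.249D\ge r$, we can then list $r$ of these last to obtain (F3).

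\medskip\noindent\textbf{Case 2: $j=1$ and $D\le F<1.3D$.}
By (P3), we can decompose the exceptional edges equitably into $\lfloor D/2\rfloor$ matchings. These have size two or three, and at least $F-D$ have size three. Keep $(F-D)/2$ of those of size three and split all the others into singletons. This gives exactly $D$ odd matchings, of which at least $0.85D$ are singletons.

It remains to insert the normal edges inside $V_0$. Since $|V_0|\le2/\theta$, there are at most $2/\theta^2$ of them. At most two vertices satisfy $d(v)\ge0.45D$, as three would give $F\ge1.35D-2$. If there are two and they are joined by a normal edge, then by (P3) some matching misses both, and we add the edge to it. Every other normal edge $uv$ satisfies $d(u)+d(v)\le0.95D$, so at least $0.05D$ of the odd matchings miss both its ends. Hence all these edges can be added to different matchings.

\medskip\noindent\textbf{Case 3: $j=1$ and $F\ge1.3D$.}
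Decompose the exceptional edges equitably into $0.51D$ matchings. Their average size is at least $2.54$. If it is at most three, then at most $46\%$ of them have size two, and we split these into singletons. Otherwise every even matching has at least four edges. In that case we group the even matchings into triples, and use Proposition~\ref{prop:rainbow} to move one edge from each member of a triple into a new matching of size three. At most two even matchings remain, and we split off a singleton from each.

Either way we obtain at most $0.75D$ odd matchings. Their number is congruent to $F$, and so to $D$, modulo two. While there are at most $D-4$ matchings, choose one with at least three edges, which exists since $F>D$. If it has three edges, split it into singletons. Otherwise split off four singletons. If this process ends with $D-2$ matchings, split off two more singletons from one matching. We now have $D$ odd matchings, including at least $0.25D$ singletons.

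Each of the first $\theta n$ steps of this process produced three pairwise disjoint singletons. Any edge misses at least one of the three. So for each $i\le\theta n$ we can distribute the edges of $N_i$ among the three singletons from step $i$. At least $0.25D-3\theta n\ge0.249D$ singletons are left unchanged.

\subsection{The bipartite case}

Decompose $G[V_1]$ equitably into $0.52D$ matchings. By \eqref{eq:j2}, their average size is at least $1.9j$. So at least $90\%$ of them have at least $1.4j$ edges (all of them do unless $j=1$). Form $\theta n$ disjoint groups of six such matchings.

From the members of each group we select submatchings of size exactly $j$ such that no vertex is covered by all six. To do so, choose the first one arbitrarily. At each later stage, let $Z$ be the set of vertices covered by all the submatchings chosen so far. Reduce the next matching to size $j$, discarding edges that meet $Z$ first. Then $Z$ becomes empty or loses at least $0.4j$ vertices. Since $|Z|=2j$ initially, five such stages suffice.

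Every edge of $N_i$ has one end in $V_1$ and one in $V_2$. So we can distribute the edges of $N_i$ among the six submatchings from the $i$th group. This gives $6\theta n$ of the $F_c$.

At least $0.99jD$ edges inside $V_1$ are still unused, and so far we have not looked at the frame. Each of these edges is an $A_1B_1$-edge with probability at least $1/2$. So with probability at least $0.1$, at least $0.39jD$ of them are $A_1B_1$-edges. By (P2) and (B), these form a bipartite graph of maximum degree less than $D/3$. An equitable decomposition of this graph into $D/3$ matchings has at least $j$ edges in each matching. Take $j$ edges from each of $r$ of them to obtain the matchings in (F3).

Let $k':=D-r-6\theta n\ge0.9D$. The number of unused edges inside $V_1$ is now exactly $e(V_2)+jk'$. Decompose these edges equitably into $k'$ matchings, and do the same for $G[V_2]$. List both decompositions in order of size. Then corresponding matchings differ in size by exactly $j$, and we take their unions as the remaining $F_c$. This completes the proof of Lemma~\ref{lem:core}.\qed

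\subsection{Proof of Lemma~\ref{lem:ext}}

Apply Proposition~\ref{prop:partition} and Lemma~\ref{lem:core}, and suppose that we obtain $F_1,\dots,F_D$. We extend each $F_c$ to a matching $J_c$ in two steps, and then choose $R$.

\medskip\noindent\textbf{Step 1: Covering $V_0$.}
As in~\cite{KLO}, we treat the vertices $v\in V_0$ in turn. During this step every matching covers at most $3\theta n$ vertices, and every vertex outside $V_0$ lies in at most $2\theta n$ matchings.

The unused edges at $v$ are its normal edges to $V\setminus V_0$. Their number equals the number of matchings which miss $v$. By (P2) and (B), there are at least $0.48D$ of them, and at least $0.24D$ of them are crossing. So by sampling we can add a crossing edge at $v$ to each of the last $r$ matchings that misses $v$.

At least $0.4D$ edges at $v$ remain, and equally many matchings still miss $v$. Pair them up arbitrarily. Call a pair \emph{bad} if the matching already covers the other end of the edge. Each matching would form a bad pair with at most $3\theta n$ edges, and each edge with at most $2\theta n$ matchings. So a bad pair can exchange edges with all but $5\theta n$ of the other pairs in such a way that neither new pair is bad. We remove all bad pairs by sampling, and then add each edge to its matching. The expected time spent on $v$ is $O(n)$.

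\medskip\noindent\textbf{Step 2: Balancing.}
Fix $c$, and let $u(P)$ be the number of vertices of the block $P$ missed by the $c$th matching. If $c>D-r$, then $u(P)=u(P')$ for all $P$, by (F3), \eqref{eq:j1} and \eqref{eq:j2}, and we add nothing. In general $|u(P)-u(P')|\le4\theta n$.

In the two cliques case, (F2) shows that $u(A_i)-u(B_i)$ is even for each $i$. So we can make it zero by adding edges inside $A_i$ or inside $B_i$. In the bipartite case, (F2) shows that $u(A_1)-u(B_2)=u(A_2)-u(B_1)$. So we can make both differences zero by adding $A_1A_2$-edges or $B_1B_2$-edges. In either case at most $4\theta n$ internal edges are needed.

We choose these edges one at a time from the unused edges. We avoid the vertices already covered by the current matching, which include $V_0$. We also avoid the vertices which have already received $35\theta n$ edges in this step, and there are at most $8\theta nD/(35\theta n)\le0.12n$ of those. Every block has at least $0.24n$ vertices, and every vertex of $V_i\setminus V_0$ is adjacent to all but at most $3\theta n$ vertices of $V_{i^*}$. So each edge can be found by sampling.

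The resulting matchings $J_c$ each cover at most $11\theta n$ vertices, and every vertex outside $V_0$ lies in at most $37\theta n$ of them. So together with $V_0$ they form an $(r,s)$-exceptional system.

\medskip\noindent\textbf{Step 3: Choosing $R$.}
Let $H$ be the remainder. By (B), every vertex of $H$ lies in $D/2\pm s$ internal edges and $D/2\pm s$ crossing edges of $H$. Moreover, every vertex of $P\setminus V_0$ is adjacent in $H$ to all but at most $s$ vertices of $P'\setminus V_0$.

Put each crossing edge of $H$ into $R$ independently with probability $2r/D$. If $X$ and $Y$ are as in Lemma~\ref{lem:complete}(ii), then $|X|,|Y|\ge0.0236n$, and so
\[
\mathbb E\,e_R(X,Y)\ge\frac{2r}D|X|(|Y|-s)\ge0.0023n|X|,
\]
whereas $7t=0.0014n$. By Proposition~\ref{prop:azuma}, condition (ii) fails for this pair with probability at most $2\exp(-10^{-10}n^2)$, and there are at most $4^n$ pairs. The same proposition shows that the degrees in $R$ are concentrated within $r\pm s$. So conditions (i) and (ii) both hold with high probability.

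The whole procedure succeeds with probability at least $\frac12\cdot\frac1{50}\cdot(1-1/n)\ge1/200$.\qed

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In one round, run the procedures of Lemmas~\ref{lem:nonext} and~\ref{lem:ext}, following each by the algorithm of Lemma~\ref{lem:complete} unless it has returned a cut. Abandon a run if one of its steps cannot be carried out, or if it exceeds $Cn^2\log n$ steps, where $C$ is a large constant. Check any proposed $1$-factorization or odd cut in time $O(n^2)$.

One of the two lemmas applies to $G$. So by Markov's inequality, a round returns a valid answer with probability at least $1/400$. We repeat rounds until this happens.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
By Theorem~\ref{thm:main}, it suffices to show that every odd cut has at least $D$ edges. Let $x$ be the size of the smaller side of such a cut. Since $2\lceil n/4\rceil-1$ is the largest odd number not exceeding $n/2$, we have $1\le x\le D$. So the cut has at least $x(D-x+1)\ge D$ edges.
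\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Graphs of order less than $10^{125}$ are dealt with in constant time by exhaustive search. For larger graphs of even order, apply Theorem~\ref{thm:main}. A $1$-factorization is an optimal colouring. If the algorithm returns an odd cut instead, or if the order is odd, then there is no $1$-factorization. In that case a colouring with $D+1$ colours is optimal, and Proposition~\ref{prop:equit} provides one.
\end{proof}

\end{document}
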